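# Stretched-exponential scaling of energy spreading in a disordered Ding-Dong lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the spreading of energy in the Ding-Dong lattice, a chain of elastically colliding harmonic oscillators. Simulations suggest that the waiting time of spreading is a power of $X/E$, where $X$ is the size of the wavepacket and $E$ its energy. We show that the collision rule confines the wavepacket to a small invariant set. In equilibrium on this set, we prove that the mean waiting time at the hardest bonds is $E\exp[\Theta((X/E)^\gamma)]$, which is neither a power law nor an Arrhenius law. The exponent is $\gamma=2/3$ for position and mass disorder and $\gamma=1/2$ for the dimer lattice, at every disorder strength. For the two random lattices with an arbitrarily weak energy-conserving noise we also prove, with no equilibrium assumption, that every localized wavepacket spreads more slowly than any power of time.

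## I. Introduction

How a finite amount of energy spreads into a resting nonlinear lattice is a long-standing problem of nonequilibrium dynamics. When disorder removes linear waves, spreading is driven by chaos, and simulations often find subdiffusive power laws [1,2]. Whether these laws survive at very large times is disputed. For chains with smooth potentials, De Roeck and coworkers proved that equilibrium relaxation times grow faster than any inverse power of the nonlinearity [3], and that the maximum of a wavepacket decays more slowly than any power of time [4]. Their arguments perturb oscillators with random frequencies. They do not apply to hard collisions between oscillators of equal frequency.

In this paper we treat such a system, the Ding-Dong lattice, for which several different pictures have been proposed. Prosen and Robnik found an activated, Arrhenius-type heat conductivity at low temperature [5]. Roy and Pikovsky saw the spreading stop within their simulation time, and noted that reversibility prevents collisions from ceasing [6]. Later simulations by Pikovsky [7] gave waiting times $\Delta T\sim E(X/E)^\alpha$ with $\alpha$ between 4.5 and 6, and spreading laws $X\sim T^{1/6}$ and $X\sim T^{1/7}$. Aubry proved that the maximum of the wavepacket cannot tend to zero [8]. He also proposed computing long-time statistics from the Liouville measure restricted to the accessible part of phase space.

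We follow this proposal with an explicit accessible set, whose volume can be estimated. The estimate adapts the critical-droplet idea of bootstrap percolation [9]. For the large-time bound we use rare regions of the disorder, as in [10], although here they act as traps for a moving excitation. The model and the accessible set are defined in Section II. The main results are stated in Section III and proved in Section IV. In Section V we compare them with earlier work and say what remains open for the noiseless trajectories.

## II. Ding-Dong lattice and its accessible states

The Hamiltonian is
$$H=\sum_k e_k,\qquad e_k=\frac{p_k^2}{2M_k}+\frac{M_kq_k^2}{2}. \tag{1}$$
Between collisions $q_k=a_k\sin\phi_k$ with $\dot\phi_k=1$. A configuration is *ordered* if $q_k-q_{k+1}\le R_{k,k+1}$ for all $k$, and neighbors collide elastically when equality is reached. Simultaneous collisions are performed one after another. As usual, we consider trajectories with finitely many collisions in a finite time, which holds for Liouville-almost all initial states [11].

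We take the three lattices of [7], with $0<r,m<1$ and $0\le d<1$:

1. *Position disorder:* $M_k=1$, and the spacings are independent and uniform on $(1-r,1+r)$.
2. *Mass disorder:* all spacings are 1, and the masses are independent and uniform on $(1-m,1+m)$.
3. *Dimer lattice:* $M_k=1$ and $R_{k,k+1}=1+d(-1)^k$.

To reach a resting neighbor $k$, oscillator $j$ needs the *threshold* energy $h_{jk}=M_jR_{jk}^2/2$. All thresholds lie in $[h_0,h]$, where $2h_0$ and $2h$ are $(1\mp r)^2$, $1\mp m$ and $(1\mp d)^2$ in the three cases.

Both before and after a collision one has $a_j+a_k>R_{jk}$, that is,
$$\sqrt{e_j/h_{jk}}+\sqrt{e_k/h_{kj}}>1. \tag{2}$$
We call a bond *open* if (2) holds. A *move* is a redistribution of $e_j+e_k$ between two neighbors such that their bond is open before and after. Every collision is a move, and every move can be undone.

The *excited domain* $\Lambda$ consists of the initially excited sites and all sites excited since. Its length is $X$, and we label the sites so that it contains site 1. A state on $\Lambda$ is *accessible* if finitely many moves lead from it to a state with some $e_k>h$. The accessible states form an open set $\mathcal A$, invariant under moves. An oscillator with energy above $h$ can pass its energy in either direction and collect all energy on the way. Hence any two accessible states with the same total energy $E$ are connected by moves.

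In [7] ten sites are excited initially. For $E>10h$ one of them has energy above $h$, so **the wavepacket is accessible at all times**.

Some results involve two kinds of noise, each with an arbitrarily small rate $\nu>0$.

- *Dephasing.* At the rings of one Poisson clock, all phases are redrawn uniformly among the ordered configurations with the same energies.
- *Exchange.* Each bond has its own Poisson clock. When it rings on an open bond, a uniform division of the pair's energy and two uniform phases are proposed. The proposal is accepted if the bond stays open and the configuration stays ordered. This is a constrained version of the exchange in [12].

Both preserve the total energy, the Liouville measure and the set $\mathcal A$.

## III. Scaling of waiting times

Fix $\Lambda$ and replace its two resting neighbors by reflecting walls. Until the first wall collision this closed chain moves exactly like the infinite lattice, and that collision is the event which enlarges the excited domain. We call the thresholds $h_-$ and $h_+$ for reaching the walls the *exit thresholds*.

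Let $\mathsf P$ be the uniform distribution on the simplex $\sum_\Lambda e_k=E$, with independent uniform phases. Since $dq\,dp=de\,d\phi$, the Liouville measure is $\mathsf P$ restricted to ordered configurations. Let $V$ be the measure of the ordered accessible states, $\Phi$ their flux through the walls, and $\mu$ the normalized measure on them. Define
$$\tau=V/\Phi . \tag{3}$$
Under $\mu$ the expected number of wall collisions per unit time is exactly $1/\tau$. Thus $\tau$ is the inverse mean edge velocity, the quantity for which the nonlinear diffusion equation predicts $\tau/E\propto (X/E)^{\alpha}$ [2,7].

Put $\beta=X/E$, and let $\gamma=1/2$ for the dimer lattice and $\gamma=2/3$ for the random lattices. Except in Section IV D, positive constants $c,C,C_0$ depend only on the type of lattice and on $r$, $m$ or $d$.

**Theorem 1.** *Let $E\ge 2h$. Assume $\beta\ge C_0\ln X$ for the dimer lattice and $\beta\ge\ln^3X$ for the random lattices. For almost every lattice and all sufficiently large $X$,*
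$$\tau\le E\,e^{C\beta^\gamma}. \tag{4}$$
*If both exit thresholds are at least $h-c\beta^{\gamma-1}$, then also*
$$\tau\ge E\,e^{c\beta^\gamma}. \tag{5}$$

No noise is involved here. For fixed $E$ the assumptions on $\beta$ hold for all large $X$. In the dimer lattice, (5) applies when both end bonds are long. In the random lattices a fraction of order $\beta^{-1/3}$ of the bonds qualifies, and an advancing edge must cross each of them.

The second result concerns the whole evolution from a localized state.

**Theorem 2.** *Consider position or mass disorder, with both kinds of noise at any rate $\nu>0$. For every initial state with finitely many excited sites, almost surely*
$$\lim_{T\to\infty}\frac{\ln X(T)}{\ln T}=0. \tag{6}$$

## IV. Analytical results

### A. Core of the wavepacket

We first show that an accessible state always keeps nearly the energy $h$ in one place.

**Theorem 3.** *For almost every lattice and all large $X$, each accessible state has a site $k_0$ such that, for all $n\ge1$,*
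$$W_n:=\sum_{|k-k_0|<n}e_k\ \ge\ h-\delta(n), \tag{7}$$
*where $\delta(n)=C/n$ for the dimer lattice and $\delta(n)=C(n^{-1/2}+n^{-1}\ln X)$ for the random lattices.*

This applies at every time to the noiseless trajectories of [7] with $E>10h$, once $X$ is large. For them it sharpens Aubry's theorem [8] by giving the amount of concentrated energy and its profile. The constant $h$ cannot be increased, since accessible states exist for every $E>h$.

An interval $[k,l]$ is a *$g$-cell* of a larger interval $B$ if $k-1,l+1\in B$ and both $h_{k-1,k}$ and $h_{l+1,l}$ are at least $g$.

**Lemma.** *Suppose a sequence of moves inside $B$ uses every bond of $B$. If $B$ contains $N\geq1$ disjoint $g$-cells, with $h_0\le g\le h$, then its energy satisfies*
$$E_B\ge g-\frac{h^2}{Nh_0}. \tag{8}$$

*Proof.* Let $gx^2$ be the largest energy of any site during the sequence, and consider a state in which it is attained. If $x\ge1$ there is nothing to prove.

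The energy of a cell changes only in moves on its two boundary bonds, and such moves occur. Its energy in the chosen state therefore equals its energy immediately before or after one of them. At that moment the outer site contributes at most $x$ to the left side of (2). So the cell has energy greater than $h_0(1-x)^2$.

At most one cell contains the site of largest energy. Minimizing over $x$,
$$E_B\ge gx^2+(N-1)h_0(1-x)^2\ge g-\frac{g^2}{g+(N-1)h_0},$$
which implies (8). ∎

*Proof of Theorem 3.* Call a bond *$\epsilon$-hard* if one of its two thresholds is at least $h-\epsilon$. An interval with $\mathcal N$ such bonds contains at least $\mathcal N/4-1$ disjoint $(h-\epsilon)$-cells. For position disorder and for the dimer lattice, take the intervals between successive hard bonds. For mass disorder there are at least $\mathcal N/2$ sites with $M_k/2\ge h-\epsilon$; select every second one and take the intervals between them.

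In the random lattices, a spacing or mass gives a threshold of at least $h-\epsilon$ with probability of order $\epsilon$. Apply the Chernoff bounds to all intervals in $[-X,X]$ and all $\epsilon\in X^{-1}\mathbb N$, and use monotonicity in $\epsilon$ and the Borel–Cantelli lemma. Almost surely, for large $X$, every such interval of $n$ sites satisfies
$$cn\epsilon-C\ln X\le\mathcal N\le C(n\epsilon+\ln X),\qquad 0<\epsilon\le h-h_0. \tag{9}$$

Choose $\epsilon=n^{-1/2}+C'n^{-1}\ln X$ with $C'$ large, which gives at least $c\sqrt n$ cells. In the dimer lattice choose $\epsilon=0$, which gives at least $cn$ cells once $n$ exceeds a constant. By the Lemma, any interval of $n$ sites whose bonds are all used by internal moves has energy at least $h-\delta(n)$. The excluded cases, small $n$ or $\epsilon>h-h_0$, are trivial when the constant in $\delta$ is large.

From an accessible state there starts a sequence of moves that uses every bond of $\Lambda$. After each move, the bonds used so far divide $\Lambda$ into connected clusters. No energy has yet crossed the boundary of a cluster. Hence the bound just proved holds for its energy *in the initial state*.

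The clusters merge two at a time and form a binary tree. Descend from $\Lambda$, always choosing the part with larger energy, and let $k_0$ be the site reached. For $n<X$, let $B$ be the largest cluster on this path with at most $n$ sites, and let $B'$ be the cluster it merges with. One of the two has more than $n/2$ sites, and $E_B\ge E_{B'}$. Therefore
$$W_n\ge E_B\ge h-\delta(n/2)\ge h-2\delta(n).$$
For $n\ge X$ we have $W_n=E>h$. Doubling the constant in $\delta$ gives (7). ∎

### B. Scaling of the mean waiting time

Here we prove Theorem 1. Put $Z(u)=(1-u/E)^{X-1}$. For a nonnegative vector $b$ with sum $u<E$,
$$\mathsf P(e_k\ge b_k\text{ for all }k)=Z(u). \tag{10}$$
Conditionally on this event, $e-b$ is uniform on the simplex of energy $E-u$. Since $E\ge2h$, we also have
$$e^{\beta\epsilon/2}\le Z(h-\epsilon)/Z(h)\le e^{2\beta\epsilon},\qquad 0\le\epsilon\le h. \tag{11}$$
We use one more fact. On a simplex of energy at most $E$, some coordinate exceeds $h_0/8$ with probability at most $Xe^{-\beta h_0/16}$. Under our assumptions this is at most $1/4$.

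*The flux.* In free motion an edge oscillator with energy above $h_\pm$ crosses the wall position outwards once per period, so its flux is at most $Z(h_\pm)/2\pi$. Conversely, let its energy exceed $h$ and let all other energies be below $h_0/8$. The state is then accessible, and it is ordered at the moment of contact. Hence
$$cZ(h)\le\Phi\le Z(h_-)+Z(h_+). \tag{12}$$

*Upper bound on the volume.* Let $N=\lceil\beta^\gamma\rceil$. Fix $k_0$ and consider the $n\le 2N-1$ sites of $\Lambda$ with $|k-k_0|<N$. If their energies sum to $s$, their joint density under $\mathsf P$ is
$$\frac{(X-1)!}{(X-1-n)!}\,\frac{(E-s)^{X-1-n}}{E^{X-1}}\le(2\beta)^nZ(h)\,e^{-\lambda(s-h)},\qquad \lambda=\frac{X-1-n}{E-h}. \tag{13}$$
We used the concavity of $\ln(E-s)$ at $s=h$. For large $X$ we have $\beta/2\le\lambda\le2\beta$.

Put $w_k=1-(|k-k_0|+1)^2/N^2$. Since $j\delta(j)$ is nondecreasing, (7) implies
$$\sum_kw_ke_k=\sum_{j=1}^{N-1}\frac{2j+1}{N^2}\,W_j\ge h-4\delta(N).$$
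The indicator of (7) is thus at most $\exp[\lambda(\sum w_ke_k-h+4\delta(N))]$. Integrating against (13) bounds the probability of (7) by
$$Z(h)\,e^{4\lambda\delta(N)}\prod_k\frac{2\beta}{\lambda(1-w_k)}\le Z(h)\,e^{8\beta\delta(N)}\,4^{2N}\Big(\frac{N^N}{N!}\Big)^4.$$
For all three lattices $\beta\delta(N)\le C\beta^\gamma$, and $N^N/N!\le e^N$. Summing over $k_0$ gives
$$V\le XZ(h)\,e^{C\beta^\gamma}. \tag{14}$$

*Lower bound on the volume.* We construct states in which one oscillator lacks an energy $D$ of the threshold, but can collect it from its neighbors. Let $D=\eta\beta^{\gamma-1}$ with a small constant $\eta$, and let $n=\lceil8\beta D\rceil$. Choose $k_0$ with $k_0+n\in\Lambda$; there are at least $X/2$ choices.

Set $b_{k_0}=h-D$. For $k_0<k\le k_0+n$, set $b_k=D^2/h$ if the bond $(k-1,k)$ is $D$-hard. All other $b_k$ are zero. The number $\mathcal N$ of these hard bonds satisfies $\mathcal ND\le9\eta^2$ in the dimer lattice. In the random lattices, (9) and $\ln X\le\beta^{1/3}$ give $\mathcal ND\le C(\eta^3+\eta)$. For small $\eta$, therefore, $\sum b_k\le h-D/2$.

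Consider the states $e=b+f$ with
$$0<f_k<h_0/8\ \text{ for all }k,\qquad \sum_{k=k_0+1}^{k_0+n}f_k>D. \tag{15}$$
These states are accessible. Carry the energy of site $k_0$ to the right, leaving behind $D^2/h$ at each hard bond and nothing at the others. The carried energy never decreases, so it always exceeds $h-D$. This suffices for (2) at the bonds that are not hard. At a hard bond, both before and after the step, the left side of (2) exceeds $\sqrt{1-D/h}+D/h\ge1$. After $n$ steps the carried energy exceeds $h$.

By (10) and (11), $\mathsf P(e\ge b)\ge Z(h)e^{\beta D/4}$. Given this event, the sum in (15) has mean at least $n/2\beta\ge4D$, and variance at most the squared mean divided by $n$. By Chebyshev's inequality and the fact stated after (11), condition (15) holds with conditional probability at least $1/2$.

In these states every site except $k_0$ has energy below $h_0/4$, so its amplitude is less than half of each adjacent spacing. Also $e_{k_0}<2h$. Hence a fraction at least $c$ of the phases gives an ordered configuration. The sets for different $k_0$ are disjoint, and so
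$$V\ge cXZ(h)\,e^{\beta D/4}. \tag{16}$$

Now (12) and (14) give $\tau\le CXe^{C\beta^\gamma}$. If $h_\pm\ge h-D/16$, then (11), (12) and (16) give $\tau\ge cXe^{\eta\beta^\gamma/8}$. Since $X=\beta E$, these are (4) and (5). ∎

### C. Distribution of waiting times

Let $\Delta T$ be the time to the first wall collision in the noiseless chain. The expected number of wall collisions up to time $t$ is $t/\tau$, so
$$\mu(\Delta T\le t)\le t/\tau. \tag{17}$$
Thus (5) bounds typical waiting times as well as a mean.

The same holds for the logarithmic average used in [7], and for initial distributions other than $\mu$. By (17), $\int(\tau/\Delta T)^{1/2}d\mu\le2$. For a distribution with relative entropy $S$ with respect to $\mu$, the entropy inequality $\langle F\rangle\le S+\ln\int e^Fd\mu$ then gives
$$\langle\ln\Delta T\rangle\ge\ln\tau-2S-2\ln2. \tag{18}$$
Whenever (5) applies, a power law is therefore impossible for any distribution with $S=o(\beta^\gamma)$.

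One can also start just after a wall collision, with the normalized flux measure. By Kac's formula [13], the mean time to the next wall collision is the volume of the trajectories that meet the walls, divided by $\Phi$. This is at most $\tau$, so (4) excludes an Arrhenius law for this mean.

Finally, we show that no further constraint on the energies reduces $\mathcal A$.

**Proposition.** *With dephasing alone, at any rate $\nu>0$, the closed chain is ergodic with respect to $\mu$. The long-time average interval between wall collisions is then exactly $\tau$.*

*Proof.* An invariant set $\mathcal G\subset\mathcal A$ is invariant under both the flow and the redrawing of phases. Up to a null set it is thus defined by the energies, and almost every collision preserves its indicator.

Fix a bond $(k,k+1)$ with spacing $R$, the energy of the pair, and all other energies. The divisions of energy for which the bond is open form an interval, because the left side of (2) is concave. Put the other oscillators near $q=0$. Let the pair collide at $q_k=q\in(0,R)$, with velocities
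$$v=\sqrt{a_k^2-q^2},\qquad v'=-\sqrt{a_{k+1}^2-(q-R)^2}.$$
An open bond with positive amplitudes allows an interval of such $q$. The transferred energy is proportional to
$$M_kv^2-M_{k+1}v'^2+(M_{k+1}-M_k)vv'.$$
This analytic function of $q$ is not constant. For equal masses it is linear with nonzero slope. For unequal masses, constancy would make $v^2v'^2$ the square of a polynomial, but its roots $\pm a_k$ and $R\pm a_{k+1}$ do not form two equal pairs.

Nearby divisions therefore lead, with positive density, to a common interval of outgoing divisions. So the indicator of $\mathcal G$ is almost everywhere locally constant, and hence constant, on the interval of open divisions. It follows that $\mathcal G$ is invariant under the Markov chain that picks a random bond and, if it is open, redraws its division uniformly in this interval.

From any accessible state this chain reaches, with positive probability, a state with some $e_k>h$. Carrying that energy to the right end and then to the left end gives a positive density on the set where all energies except the leftmost are below some $\epsilon>0$. Any two such sets overlap in positive measure. Thus $\mathcal G$ and its complement cannot both have positive measure. The last statement follows from the ergodic theorem. ∎

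### D. Spreading at large times

Here we prove Theorem 2. The idea is that an excitation can enter a resting group of $\ell$ sites with an energy only $\sigma$ above the threshold for leaving it. This has probability of order $\sigma^3$, whereas leaving takes a time of order $\sigma^{1-\ell}$. We must also deal with further excitations that arrive from behind.

Put $K=\lfloor E/h_0\rfloor+1$ and fix $\ell>3K+1$. Constants may now depend on $E$, $\nu$ and $\ell$, but not on the small parameter $\sigma$. Let $R_0$ be the infimum of the spacings.

*Barriers.* Choose disjoint closed intervals $J_1<J_2<J_3<J_4$ of positive length in $(h_0,h)$. A *barrier* consists of sites $y-1,y,y+1$, followed by $K$ stages. Each stage is a *hall* of $\lceil64E/h_0\rceil+2$ sites followed by a *cavity* of $\ell$ sites. We call the bond $(y,y+1)$ the *gate*, and require that:

- the gate threshold $G=h_{y,y+1}$ lies in $J_4$;
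- the threshold for leaving each cavity lies in $J_2$ on the left and in $J_3$ on the right;
- every spacing or mass not restricted by these conditions gives thresholds in $J_1$.

This pattern has positive probability. Almost surely, for large $X$, at least $cX$ disjoint barriers lie between the initial wavepacket and site $X/3$.

Fix constants $0<\epsilon\ll\epsilon_1\ll1$. An *attack* is a time at which either a collision occurs at the gate, or the gate is open and its own clock or the dephasing clock rings. Between attacks no energy crosses the gate. We now describe an *answer* to the $j$th attack, $j\le K$; events during an answer do not count as attacks. Before this attack, $e_{y+1}<\epsilon$ and stage $j$ is at rest. In particular $e_y\ge G-C\sqrt\epsilon$.

*First part of the answer.* Speeds are bounded, so there is a time $t_0$ during which the deterministic motion displaces no oscillator by more than $\epsilon$. The number of open bonds is bounded, and so is the number of amplitudes above $R_0/4$. We ask for a dephasing event that makes all $|q_k|\le R_0/4$.

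If the attack is a ring, it is such an event with probability at least $c$. If it is a collision, then $q_y\ge R_{y,y+1}-C\sqrt\epsilon$. We ask that the dephasing event occur within time $t_0$, with no exchange before it. There are two cases.

- If $q_{y-1}\le R_{y-1,y}$ at the attack, sites $y$ and $y+1$ meet no third oscillator during this time. The gate stays open.
- Otherwise, the positions of $y-1$ and $y$ ensure that at the dephasing event their bond is open, $e_{y-1}>h_0/2$, and $e_y\ge G-C\sqrt\epsilon$. One exchange that moves nearly all their energy to $y$ gives $e_y>G$ and opens the gate.

In all cases, with probability at least $c$, the gate is now open and $e_y+e_{y+1}\ge G-C\sqrt\epsilon$.

*Second part of the answer.* Within time $t_0$ of the dephasing event we ask for one exchange on each successive bond to the right, and for no other noise. All proposed positions must satisfy $|q|\le R_0/4$, so that no collision intervenes. Let $g\in J_2$ be the left threshold of cavity $j$. The exchanges carry the energy to the right and leave behind:

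1. an amount in $(\epsilon_1,2\epsilon_1)$ at site $y$;
2. less than $\epsilon$ at each further site before hall $j$;
3. portions below $h_0/16$ in hall $j$, such that its last site receives an energy in $(g+\sigma/2,\,g+\sigma)$;
4. less than $\sigma^2$ at that last site;
5. an amount in $(\epsilon,2\epsilon)$ at each of the first $\ell-2$ sites of the cavity.

The final exchange gives an amount in $(\epsilon,2\epsilon)$ to the last site of the cavity. One more dephasing event ends the answer.

All these steps are moves. At the gate, (2) holds afterwards because $\sqrt{\epsilon_1}\gg\epsilon_1+\sqrt\epsilon$. In every later step, the carried energy exceeds the relevant threshold both before and after. The hall is long enough to take the excess in nearly equal portions, of which only the last needs precision $\sigma$. The only other prescription that shrinks with $\sigma$ is item 4. Hence an attack is answered with conditional probability at least $p_*=c\sigma^3$.

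Each answer raises the energy to the right of the gate by more than $h_0$. Since $Kh_0>E$, fewer than $K$ attacks can occur if all of them are answered.

*Lifetime of the trap.* After an answer the cavity has energy below $g+\sigma$, so its right bond stays closed. Its left neighbor has energy below $\sigma^2$. Its left bond therefore stays closed until its last $\ell-1$ sites have total energy below $C\sigma$. We call this event an *escape*. All other bonds to the right of the gate and outside the cavity are closed.

A closed bond puts no condition on the phases. So, until an escape or the next answer, the cavity evolves as an isolated noisy chain. Given its energy, its state after the answer has density at most $C$ with respect to the stationary microcanonical measure of that chain. Under this measure the escape states have probability at most $C\sigma^{\ell-1}$. They are entered by collisions and exchanges at a rate at most $C\sigma^{\ell-1}$. An escape within time $t$ thus has probability at most $C(1+t)\sigma^{\ell-1}$.

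*Conclusion.* Condition on the past at the first attack on a barrier. With probability at least $p_*^K$, all attacks before the first escape are answered. The probability of an escape within time $t$ from any of the filled cavities is at most $KC(1+t)\sigma^{\ell-1}$. Hence, with probability at least $p_*^K/2$, the barrier is not crossed during the time
$$t=c\,\sigma^{3K+1-\ell}.$$

Take $\sigma=X^{-1/(6K)}$, so that $p_*^K=cX^{-1/2}$. The edge meets the $cX$ barriers one after another. The probability that it crosses each in less than this time is at most $e^{-c\sqrt X}$. The same holds for the left edge. By the Borel–Cantelli lemma, almost surely for large $X$, the time needed to reach size $X$ is at least
$$c\,X^{(\ell-3K-1)/(6K)}.$$
Since $K$ does not depend on $\ell$, and $\ell$ is arbitrarily large, (6) follows. ∎

## V. Discussion

We have determined the order of $\ln(\tau/E)$ at the hardest bonds for all three lattices. The scaling variable $X/E$ of [7] is confirmed, and the exponent $\gamma$ is independent of the disorder strength. The scaling function grows faster than every power, so no nonlinear diffusion equation with a power-law diffusivity describes it at low density. The prefactor $E$ arises from the possible positions of the core. Our bounds resolve it only in the dimer lattice, when $\ln E\gg\sqrt\beta$.

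It is instructive to compare (4) with the estimate from the full microcanonical ensemble, which gives the Arrhenius time $1/Z(h)$. That estimate fails because almost all dilute states are inaccessible. An accessible state already holds nearly the energy $h$ in its core, and $Z(h)$ cancels between volume and flux. What remains is the cost of gathering the last small portion of energy from about $\beta^\gamma$ sites.

Suppose that the wavepacket equilibrates on $\mathcal A$ while its edges wait at the hardest bonds. Summing the waiting times then gives, at fixed $E$,
$$X\sim E\ln^{3/2}T\quad\text{(random lattices)},\qquad X\sim E\ln^{2}T\quad\text{(dimer lattice)}. \tag{19}$$
This step is an assumption, and **we have not proved (19)**. A noiseless trajectory from ten excited sites has a singular distribution, to which (18) does not apply. The noiseless flow also conserves the center-of-mass energy between wall collisions and may have regular islands, so we do not claim that it is ergodic. For these trajectories we have proved the confinement to $\mathcal A$ and the core bound (7). Theorem 2 removes the equilibrium assumption, but it requires noise and does not cover the dimer lattice.

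Our results are asymptotic, and we have not estimated the constants. They are compatible with a power-law fit over the finite range of densities in [7], where the logarithm of the waiting time was averaged over all bonds. They predict that the fitted exponent at the hardest bonds keeps growing as the density decreases.
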